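\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}
\newcommand{\eps}{\varepsilon}

\title{Horton scaling for increasing subsequences\\ of multidimensional random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_n$ be the largest number of times, among the first $n$, along which a random walk in $\mathbb{R}^d$ is nondecreasing in every coordinate. Angel, Balka and Peres proved that $L_n\le n^{1/2+o(1)}$ in all dimensions, and asked for a bound whose exponent vanishes as $d\to\infty$. This study answers their question and finds the sharp rate. For all large $d$ and every walk with centered steps of identity covariance,
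\[\frac{\log n}{\log L_n}=d-2\log_2 d+O(1)\]
with probability tending to one as $n\to\infty$, where the error is bounded by an absolute constant. In the level set tree of a subsequence's time gaps, each Horton-Strahler order costs a factor of order $2^d/d^2$ in time. We also prove that $L_n\le n^{1/2-\delta}$ in every dimension $d\ge2$, including the plane, for an absolute $\delta>0$.
\end{abstract}

\section{Introduction and motivation}
\label{intro}

Every long sequence of numbers has a long monotone subsequence, and its length is a basic measure of order in random data. Among $n$ i.i.d.\ continuous variables the longest increasing subsequence has length $(2+o(1))\sqrt n$ \cite{LS77,VK77}. Among $n$ i.i.d.\ vectors with $d$ independent continuous coordinates, the longest subsequence that increases in all coordinates has length of order $n^{1/(d+1)}$ \cite{BW88}. Much less is known for correlated data, even in the simplest model:
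{\it How long is the longest subsequence along which a random walk increases in all of its coordinates at once?}

The problem was first studied by Angel, Balka and Peres \cite{ABP17}. They showed that this length $L_n$ is $n^{1/2+o(1)}$ for centered walks of finite variance on the line. In dimension $d\ge2$ they gave a greedy lower bound, with exponent $1/3$ in the plane. Their upper bound is still $n^{1/2+o(1)}$, obtained by ignoring all coordinates but one. They named the higher-dimensional case as a central open problem, and closed their paper by asking for an upper bound $n^{C_d+o(1)}$ with $C_d\to0$ as $d\to\infty$. The later work known to us deals with the line: Pemantle and Peres \cite{PP17} treated heavy-tailed steps, and numerical studies are reported in \cite{MSH20,MF26}. We know of no earlier upper bound with exponent below $1/2$ in any dimension.

This study gives such a bound in every dimension $d\ge2$ (Sect.~\ref{planar}, Theorem~\ref{T2}), and determines the reciprocal of the exponent in high dimensions up to an additive constant (Sect.~\ref{main}, Theorem~\ref{T1}). In particular, one can take $C_d=(1+o(1))/d$, and nothing smaller. Only two moments of the steps are needed.

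The approach has a parallel in the work of Zaliapin and Kovchegov \cite{ZK12} on river-type branching laws. They represent a time series by its {\it level set tree} and observe that going up one Horton-Strahler order replaces a symmetric walk by a coarser symmetric walk. A single calculation, based on symmetry alone, can then be repeated at every order. We consider the level set tree formed by the time gaps of an increasing subsequence. When the subtrees are contracted to points, the increments between them are again independent and nearly symmetric. Joining two subtrees therefore has probability of order $2^{-d}$, whatever their order, and an induction on the tree gives matching bounds. The theorems of \cite{ZK12} are not used, only its notion of a level set tree.

Section~\ref{chains} sets the notation and states the results we quote. Section~\ref{trees} attaches a tree to an increasing subsequence. The high-dimensional results are given in Sect.~\ref{main} and the planar result in Sect.~\ref{planar}. Section~\ref{proofs} contains the proofs, and Sect.~\ref{discussion} lists what remains open.

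\section{Chains}
\label{chains}

\subsection{Standard walks and their chains}
A random walk $X_t$ in $\mathbb{R}^d$ with $X_0=0$ is called {\it standard} if its steps are i.i.d.\ with mean zero and identity covariance matrix. The simple random walk on $\mathbb{Z}^d$, multiplied by $\sqrt d$, is an example. When convenient, the walk is extended to negative times.

We write $x\preceq y$ if $x_i\le y_i$ for all $1\le i\le d$. A {\it chain} is a set of integer times $t_1<\dots<t_\ell$ such that $X_{t_1}\preceq\dots\preceq X_{t_\ell}$. Its {\it size} is $\ell$ and its {\it span} is $t_\ell-t_1$. Let $L_n$ be the largest size of a chain in $[0,n)$, and put
\[P(n,\ell)=\PP(L_n\ge\ell).\]
A statement holds {\it with high probability} if its probability tends to one as $n\to\infty$, with the walk fixed.

\subsection{Known bounds}
The following result is the point of comparison for this paper.

\begin{thm}{\rm \cite[Theorems 1 and 3]{ABP17}}
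For a standard walk in any dimension and any $\eps>0$, one has $L_n\le n^{1/2+\eps}$ with high probability. For the simple random walk on $\mathbb{Z}^2$, one has $\EE L_n\ge c\,n^{1/3}$ for some $c>0$.
\end{thm}

The next observation is also taken from \cite{ABP17}; its short proof is recalled in Sect.~\ref{proofs}.

\begin{lem}
\label{sub}
For positive integers $a,b$ we have $P(n,a+b)\le P(n,a)\,P(n,b)$. In particular, if $P(n,a)\le1/2$, then $P(n,ja)\le2^{-j}$ for all $j\ge1$, and $\EE L_n\le 2a$.
\end{lem}

Besides the central limit theorem and Donsker's theorem, we use the concentration inequality of Esseen \cite{Ess68}: for a standard walk in the plane there is a constant $B$ such that
\begin{equation}
\label{esseen}
\sup_{z\in\mathbb{R}^2}\PP(|X_t-z|\le2)\le B/t,\qquad t\ge1.
\end{equation}

\section{Trees on chains}
\label{trees}

\subsection{The level set tree of the gaps}
Given a chain $t_1<\dots<t_\ell$, interpolate linearly the series
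\[1,\ -\log(t_2-t_1),\ 1,\ \dots,\ 1,\ -\log(t_\ell-t_{\ell-1}),\ 1.\]
The {\it gap tree} of the chain is the level set tree of this function in the sense of \cite{ZK12}. Its leaves are the local maxima, that is, the points of the chain. Its internal vertices are the local minima, that is, the gaps. Explicitly, the root is the longest gap (the leftmost one in case of a tie), and the two subtrees of the root are the gap trees of the parts of the chain before and after this gap.

\subsection{Horton-Strahler ordering}
A leaf has {\it order} 1. A vertex whose children have orders $i$ and $j$ has order $i+1$ if $i=j$, and order $\max(i,j)$ otherwise \cite{Hor45,Str57}. The first kind of merger is {\it principal branching} and the second is {\it side branching}. The order of a chain is the order of the root of its gap tree.

A chain of order $k$ has at least $2^{k-1}$ points. It is called {\it complete} if it has no side branching, in which case it has exactly $2^{k-1}$ points. Let $\Omega_n$ be the largest order of a chain in $[0,n)$. Then
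\begin{equation}
\label{order}
2^{\Omega_n-1}\le L_n.
\end{equation}

\section{Main results}
\label{main}

We begin with the time needed to build a complete chain.

\begin{prop}
\label{lower}
There is an absolute constant $C$ with the following property. For every standard walk in $\mathbb{R}^d$ there are positive integers $R\le C\,2^d/d^2$ and $h_0$ such that, for all $k\ge1$, the interval $[0,h_0R^{k-1})$ contains a complete chain of order $k$ with probability at least $1/2$.
\end{prop}

The next statement says that no other tree shape does better, apart from the value of the constant.

\begin{prop}
\label{upper}
There are absolute constants $C'$ and $d_0$ with the following property. Let $d\ge d_0$ and $D=d-2\log_2d-C'$. For every standard walk in $\mathbb{R}^d$ there is $T<\infty$ such that
\begin{equation}
\label{key}
P(n,\ell)\le n\,(T/\ell)^{D}\qquad\text{for all integers } n,\ell\ge1.
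\end{equation}
\end{prop}

Together they answer the question of \cite{ABP17}.

\begin{thm}[{\bf The exponent in high dimensions}]
\label{T1}
There are absolute constants $C_*$ and $d_0$ such that for every $d\ge d_0$ and every standard walk in $\mathbb{R}^d$, with high probability,
\[n^{1/(d-2\log_2d+C_*)}\ \le\ 2^{\Omega_n-1}\ \le\ L_n\ \le\ n^{1/(d-2\log_2d-C_*)}.\]
The two outer bounds also hold for $\EE L_n$ when $n$ is large.
\end{thm}

For large $d$ the exponent exceeds $1/(d+1)$, so a walk has polynomially longer chains than the independent vectors of \cite{BW88}. In the language of branching laws, the waiting times for successive orders grow geometrically, with ratio of order $2^d/d^2$.

\begin{cor}[{\bf Horton scaling}]
\label{horton}
Let $n_k$ be the least $n$ with $\PP(\Omega_n\ge k)\ge1/2$. For $d\ge d_0$,
\[2^{-C'}\,\frac{2^d}{d^2}\le\liminf_{k\to\infty}n_k^{1/k}\le\limsup_{k\to\infty}n_k^{1/k}\le C\,\frac{2^d}{d^2}.\]
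\end{cor}

The factor $d^2$ has a simple origin. A typical Gaussian vector conditioned to lie in the positive orthant is at distance of order $1/d$ from its boundary. Hence the ordering across a gap of length $g$ decorrelates when an endpoint is moved by about $g/d^2$. A time window of length $g$ thus offers about $d^4$ nearly independent pairs of endpoints, each with success probability $2^{-d}$. This is the kind of count made by the double sum method of Pickands \cite{Pic69}.

\section{Planar walks}
\label{planar}

In low dimensions the probability $2^{-d}$ is not small, and Proposition~\ref{upper} gives nothing. A second coordinate nevertheless lowers the exponent.

\begin{thm}[{\bf The exponent is below $1/2$}]
\label{T2}
There is an absolute constant $\delta>0$ such that for every $d\ge2$ and every standard walk in $\mathbb{R}^d$ we have $L_n\le n^{1/2-\delta}$ with high probability, and $\EE L_n\le n^{1/2-\delta}$ for large $n$.
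\end{thm}

The values of a planar chain lie on a monotone curve. Such a curve is almost straight at most scales, and we show that a walk cannot follow a straight line efficiently in the right order. The straightening idea is known from directed fractal percolation \cite{Cha95,CPP97} and from the work of Jones on rectifiable sets \cite{Jon90}. Coverage of a line by Brownian motion, without the order constraint, was studied by Pemantle \cite{Pem97}.

To state the estimate for lines, fix $\beta,\eps\in(0,1)$ and an integer $K$. Consider a continuous path $W:[0,m]\to\mathbb{R}^2$, where $m\le K^2$ is an integer, and call the intervals $[i-1,i]$ {\it slots}. A {\it strip} of half-width $w$ is the closed $w$-neighborhood of a line whose direction lies in the closed positive quadrant. The path is {\it irregular} if at least one of the following holds:
\begin{itemize}
\item[(a)] its range has diameter at least $K^{1+\eps}$;
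\item[(b)] it visits some closed disc of radius 1 in at least $K^{\eps}$ slots;
\item[(c)] some strip of half-width 2 contains points $W(t_1)\preceq\dots\preceq W(t_\ell)$, where the times $t_1\le\dots\le t_\ell$ are taken from distinct slots and $\ell\ge K^{1-\beta}$.
\end{itemize}

\begin{lem}
\label{strips}
There is an absolute $\beta\in(0,1)$ such that, for all $\eps\in(0,1)$ and $a>0$, a planar Brownian motion on $[0,K^2]$ is irregular with probability $o(K^{-a})$ as $K\to\infty$.
\end{lem}

\section{Terminology and proofs}
\label{proofs}

\subsection{Cells and links: Definitions and terminology}
Below, $c$ and $C$ are positive absolute constants whose values may change from line to line. The threshold $h_0$ may depend on $d$ and on the step distribution; it is increased finitely many times.

A {\it cell} $J$ is a finite interval of integers. Its {\it inner steps} are the steps of the walk between two times of $J$. They determine the chains in $J$, and also the oscillation $\omega_i(J)$, that is the maximum minus the minimum, of the $i$-th coordinate on $J$. If a cell $J$ precedes a cell $J'$, their {\it link} is the increment of the walk from the last time of $J$ to the first time of $J'$. For disjoint cells $J_1<\dots<J_m$, the $m-1$ consecutive links and the $m$ families of inner steps are mutually independent. This is what allows us to contract cells to points.

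A cell is {\it tame} if
\[\sum_{i=1}^d\omega_i(J)\le A\,d\,\sqrt{|J|}.\]
The oscillation $\omega$ of a linear Brownian motion on $[0,1]$ has $\EE e^{\omega}<\infty$. A sum of $d$ independent copies is therefore at least $Ad$ with probability at most $(e^{-A}\,\EE e^\omega)^d$. Fix the absolute constant $A$ so that $e^{-A}\,\EE e^\omega\le2^{-11}$. By Donsker's theorem,
\begin{equation}
\label{tame}
\PP(J\text{ is not tame})\le2^{-10d}\qquad\text{if }|J|\ge h_0.
\end{equation}
Two cells of equal length $|J|\ge h_0$ are {\it separated} if their link consists of at least $d^2|J|$ steps.

\subsection{Proofs}

\noindent{\bf Proof of Lemma~\ref{sub}:}
Let $\sigma$ be the first time at which $[0,\sigma]$ contains a chain of size $a$. If $L_n\ge a+b$, then $\sigma<n$ and $(\sigma,\sigma+n]$ contains a chain of size $b$. The strong Markov property gives the first claim, and the others follow by iterating and summing. \qed

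\medskip
The next lemma is the single calculation that is repeated at every order.

\begin{lem}
\label{link}
Let $J<J'$ be separated cells. Condition on their inner steps, and suppose that both cells are tame. Then
\[\PP(X_s\preceq X_t\text{ for some }s\in J,\ t\in J')\le C\,2^{-d},\]
\[\PP(X_s\preceq X_t\text{ for all }s\in J,\ t\in J')\ge c\,2^{-d}.\]
\end{lem}

\noindent{\bf Proof of Lemma~\ref{link}:}
Let the link $G$ have $g$ steps, and put $y_i=(\omega_i(J)+\omega_i(J'))/\sqrt g$. Tameness and separation give $\sum_i y_i\le2A$. The first event implies $G/\sqrt g\succeq-y$, and the second is implied by $G/\sqrt g\succeq y$.

The standard normal distribution function satisfies
\[\tfrac12e^{-Cz}\le\Phi(-z)\le\Phi(z)\le\tfrac12e^{Cz},\qquad 0\le z\le2A.\]
For a standard Gaussian vector in place of $G/\sqrt g$, both probabilities thus lie between $e^{-2AC}2^{-d}$ and $e^{2AC}2^{-d}$. The convergence of distribution functions in the central limit theorem is uniform, so the claim holds once $h_0$ is large. \qed

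\medskip
Let $J_1<\dots<J_m$ be separated cells of equal length, with $m\le4$. By Lemma~\ref{link} and the independence of the links,
\begin{equation}
\label{product}
\PP\left(\begin{array}{c}\text{all cells are tame, and some chain has}\\ \text{at least $\ell_r\ge1$ points in $J_r$ for each $r$}\end{array}\right)
\le C\,2^{-(m-1)d}\prod_{r=1}^mP(|J_r|,\ell_r).
\end{equation}

\medskip
\noindent{\bf Proof of Proposition~\ref{lower}:}
We use induction on the order.

{\it Induction base, $k=1$.} A single point is a complete chain of order 1.

{\it Induction step.} Let $h\ge h_0$, and suppose that a cell of length $h$ contains a complete chain of order $k$ with probability at least $1/2$. By \eqref{tame}, it is also tame with joint probability at least $1/4$.

Take $3d^2$ consecutive cells of length $h$. For $p=(i,j)\in\{1,\dots,d^2\}^2$ consider the cells with numbers $i$ and $2d^2+j$. They are separated; call their link $G_p$. Let $E_p$ be the event that both cells are tame, both contain complete chains of order $k$, and $X_s\preceq X_t$ for all $s$ in the first cell and $t$ in the second. On $E_p$ the union of the two chains is a complete chain of order $k+1$, since the gap between them is longer than all other gaps. Let $Z$ be the number of events $E_p$ that occur. Lemma~\ref{link} gives
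\[\EE Z\ge c\,d^4\,2^{-d}.\]

For the second moment, take $p=(i,j)$ and $p'=(i',j')$, and put $\Delta=|i-i'|+|j-j'|$. Measure time in units of $h$ and let $h\to\infty$. The two links then have lengths $g,g'\le3d^2$ and an overlap $v$ with $g+g'-2v=\Delta$. Their correlation $\rho=v/\sqrt{gg'}$ satisfies
\[\rho^2\le\frac{v}{\max(g,g')}\le1-\frac{\Delta}{6d^2},\qquad\text{so}\qquad\arccos\rho\ge\sqrt{1-\rho^2}\ge\frac{\sqrt{\Delta/6}}{d}.\]
The event $E_p\cap E_{p'}$ implies $G_p\succeq0$ and $G_{p'}\succeq0$. By the central limit theorem, the probability of the latter event tends to
\[\left(\frac12-\frac{\arccos\rho}{2\pi}\right)^d\le2^{-d}\exp\left(-\frac{\sqrt{\Delta/6}}{\pi}\right).\]
There are finitely many pairs $(p,p')$, so for large $h_0$ twice this bound holds for all $h\ge h_0$. For each $p$ there are at most $4\Delta+1$ choices of $p'$ at distance $\Delta$. Hence $\EE Z^2\le C\,d^4\,2^{-d}$, and
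\[\PP(Z>0)\ge\frac{(\EE Z)^2}{\EE Z^2}\ge c_1\,d^4\,2^{-d}\]
with an absolute $c_1>0$.

Repeat this experiment in $M=\lceil2^d/(c_1d^4)\rceil$ consecutive time windows. The trials are independent, so one of them succeeds with probability at least $1-e^{-1}>1/2$. The total time is $Rh$ with $R=3d^2M$. Since $2^d/d^4$ is bounded below, $R\le C\,2^d/d^2$. \qed

\bigskip
\noindent{\bf Proof of Proposition~\ref{upper}:}
The constant $C'$ is chosen at the end. We take $d_0$ large in terms of $C'$, so that in particular $\max(2,d/2)\le D\le d$. Let $q$ be the power of two with $8d^2\le q<16d^2$, and fix
\[T\ge\max\left(D,\ 2^{2D+10}q^3h_0\right).\]
Write $\tau(\ell)=(\ell/T)^D$. We prove $P(n,\ell)\le n/\tau(\ell)$ for all $n$ by induction on $\ell$.

{\it Induction base.} The bound is trivial if $n\ge\tau(\ell)$, which covers all $\ell\le T$. It is also trivial if $\ell>n$.

{\it Induction step.} We may now assume $T<\ell\le n<\tau$, where $\tau=\tau(\ell)$. Consider chains of size exactly $\ell$ in $[0,n)$. Let $b$ be the power of two with
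\[2^{-2D-10}\tau<b\le2^{-2D-9}\tau.\]
The choice of $T$ gives $b\ge q^3h_0$.

\medskip
{\it (i) Chains of span less than $b$.}
Since $\ell\ge D\ge2$, we have $\lfloor\ell/2\rfloor\ge(\ell/2)(1-1/D)$, and so $\tau(\lfloor\ell/2\rfloor)\ge2^{-D-2}\tau$. Lemma~\ref{sub} and the induction hypothesis give, for every $n'$,
\[P(n',\ell)\le P(n',\lfloor\ell/2\rfloor)^2\le2^{2D+4}(n'/\tau)^2.\]
If $n\le b$, this proves the claim with $n'=n$. Suppose $n>b$. A chain of span less than $b$ lies in one of at most $2n/b$ intervals $[jb,(j+2)b)$. Such a chain exists with probability at most
\begin{equation}
\label{short}
\frac{2n}{b}\,2^{2D+4}\left(\frac{2b}{\tau}\right)^2\le\frac{n}{4\tau}.
\end{equation}

{\it (ii) The top of the gap tree.}
For any other chain, let $s_0$ be the largest power of two not exceeding its span. Then $b\le s_0<\tau$, so $s_0$ takes at most $2D+11$ values. Put $s_i=s_0q^{-i}$. Call a set of times {\it $s$-spaced} if all distances in it are at least $s$. The {\it type} $m$ of the chain is defined as follows:
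\begin{itemize}
\item $m=2$ if it has no $s_1$-spaced triple;
\item $m=3$ if it has an $s_1$-spaced triple but no $s_2$-spaced quadruple;
\item $m=4$ otherwise.
\end{itemize}
In each case the chain has an $s_{m-2}$-spaced subset of $m$ points; for $m=2$ take its endpoints. Put $h=s_{m-1}$, an integer with $h\ge h_0$. If $m\le3$, every point of the chain is at distance less than $h$ from one of these $m$ points, since otherwise there would be an $h$-spaced set of $m+1$ points.

To a chosen point in $[jh,(j+1)h)$ assign the cell $[(j-1)h,(j+2)h)$. The links between these $m$ cells have at least $(q-4)h\ge3d^2h$ steps, so the cells are separated. If $m\le3$, they contain the whole chain. For given $s_0$ and $m$, the number of possible families of cells is at most
\begin{equation}
\label{families}
\frac{2n}{h}\,(3q^{m-1})^{m-1}.
\end{equation}
Since $h\ge b/q^3$, the total number of families over all $s_0$ and $m$ is at most $Cd^C4^Dn/\tau$. By \eqref{tame}, the probability that any of them contains a cell that is not tame is at most $Cd^C2^{-8d}n/\tau$. It remains to apply \eqref{product} to each type.

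\medskip
{\it (iii) Types 4 and 3.}
For type 4 we bound the product in \eqref{product} by one. The contribution is at most
\[Cd^C4^D2^{-3d}\,n/\tau\le Cd^C2^{-d}\,n/\tau.\]
For type 3, one of the three cells holds at least $\lceil\ell/3\rceil$ points, and the induction hypothesis gives $P(3h,\lceil\ell/3\rceil)\le3h\,3^D/\tau$. The factor $h$ cancels against \eqref{families}. After summing over $s_0$, the contribution is at most $Cd^C(3/4)^d\,n/\tau$.

\medskip
{\it (iv) Type 2.}
Here the two cells hold the two subtrees of the root. Let their sizes be $\ell_1\ge\ell_2\ge1$, with $\ell_1+\ell_2=\ell$. We measure the imbalance by the integer $k=\lfloor D(2\ell_1/\ell-1)\rfloor\in[0,D)$, so that
\[\ell_1\ge\frac\ell2\left(1+\frac kD\right),\qquad\ell_2\ge\frac\ell2\left(1-\frac{k+1}D\right).\]
Put $x=3h\,2^D/\tau$. We claim that
\begin{equation}
\label{two}
P(3h,\ell_1)\le\min(1,2^{-k}x),\qquad P(3h,\ell_2)\le\min(1,8^{k+1}x).
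\end{equation}
Both sizes are less than $\ell$, so the induction hypothesis applies. The first bound follows from $1+z\ge2^z$ on $[0,1]$. If $k+1\le D/2$, the second follows from $1-z\ge4^{-z}$ on $[0,1/2]$. If $k+1>D/2$, the second is trivial: since $h\ge b/q$, we have $8^{k+1}x\ge2^{D/2-10}/q\ge1$ for large $d$.

For each $k$ that can occur, apply \eqref{product} and \eqref{two} with the smallest $\ell_1$ and the smallest $\ell_2$ compatible with $k$. There are two choices for the heavier cell, and at most $6qn/h=18q\,2^Dn/(\tau x)$ families. The contribution of type 2 is therefore at most
\[C\,d^2\,2^{D-d}\,\frac n\tau\,\sum_{k\ge0}\sum_x\frac{\min(1,2^{-k}x)\,\min(1,8^{k+1}x)}{x}.\]
As $s_0$ varies, $x$ runs through a geometric progression with ratio 2. Each term is at most $2^{-k}\min(1,\,2^k/x,\,8^{k+1}x)$, so the inner sum is at most $C(k+1)2^{-k}$. This is summable in $k$. Thus type 2 contributes at most $C_0\,d^2\,2^{D-d}\,n/\tau$, where $C_0\ge1$ is absolute and does not depend on $C'$.

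\medskip
Choose $C'=\log_2(4C_0)$. Then type 2 contributes at most $n/(4\tau)$, as does \eqref{short}. The other three contributions total less than $n/(2\tau)$ when $d_0$ is large. Hence $P(n,\ell)\le n/\tau$. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{T1} and Corollary~\ref{horton}:}
By \eqref{key}, $L_n\le n^{1/(D-1)}$ with high probability. Also $P(n,\lceil T(2n)^{1/D}\rceil)\le1/2$, so $\EE L_n=O(n^{1/D})$ by Lemma~\ref{sub}.

For the lower bound, take the largest $k$ with $h_0R^{k-1}\le n/\log n$. The interval $[0,n)$ contains $\lfloor\log n\rfloor$ disjoint cells of length $h_0R^{k-1}$. By Proposition~\ref{lower} and independence, $\Omega_n\ge k$ with high probability. Here $2^{k-1}=n^{1/\log_2R-o(1)}$ and $\log_2R\le d-2\log_2d+\log_2C$. Together with \eqref{order}, this proves the theorem for a sufficiently large $C_*$.

Finally, \eqref{order} and \eqref{key} give $\PP(\Omega_n\ge k)\le n\,T^D2^{-D(k-1)}$. Therefore
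\[\tfrac12\,T^{-D}\,2^{D(k-1)}\le n_k\le h_0R^{k-1},\]
which proves the corollary. \qed

\bigskip
\noindent{\bf Proof of Lemma~\ref{strips}:}
Call a probability {\it negligible} if it is $o(K^{-a})$ for every $a$. Event (a) has negligible probability by the Gaussian tail bound, so we may assume that the path stays within distance $K^2$ of its starting point. Within this region, each disc in (b) lies in one of $K^{O(1)}$ fixed discs of radius 2, and each strip in (c) lies in one of $K^{O(1)}$ fixed strips of half-width 3. It suffices to treat one fixed disc and one fixed strip.

{\it A fixed disc.}
After a visit to the disc in slot $i$, the path is within distance 3 of its center at time $i$ with probability at least $c$. So slot $i$ contains a visit with probability at most $C/i$. From any starting point, the expected number of such slots is at most $C\log K$. Markov's inequality and the Markov property show that this number reaches $K^\eps$ with probability at most $C\exp(-cK^\eps/\log K)$.

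{\it A fixed strip.}
Let $U$ and $V$ be the coordinates of $W$ along and across the strip, so that the strip is $\{|V|\le3\}$. They are independent Brownian motions. The direction of the strip lies in the positive quadrant, so $U$ is nondecreasing along the times in (c).

Let $\sigma_0$ be the first zero of $V$, and let $\sigma_r$ be its first zero in $[\sigma_{r-1}+1,\infty)$. Call $[\sigma_{r-1},\sigma_r)$ the {\it cycle} $r\ge1$, and $[0,\sigma_0)$ the cycle 0. The increments of $W$ over the cycles $r\ge1$ are i.i.d. Let $\Lambda_m$ be the largest number of cycles among $1,\dots,m$ in which one can choose one time each, with $U$ nondecreasing along the chosen times. Put $\lambda_m=\EE\Lambda_m$. The argument of Lemma~\ref{sub} applies to $\Lambda_m$. In particular, if $\mu\ge1$ is the largest integer with $\PP(\Lambda_m\ge\mu)\ge1/2$, then $\lambda_m\le2(\mu+1)\le4\mu$.

We now use a sum-or-maximum recursion of the kind found in \cite{PP17}. Split the first $3m$ cycles into three groups of $m$, with corresponding counts $\Lambda^{(1)},\Lambda^{(2)},\Lambda^{(3)}$. Choose $\theta$ so that the duration of a group is at most $\theta$ with probability at least $0.9$, and at least $\theta$ with probability at least $0.1$. The durations are independent of $U$. So there is an absolute $A'$ such that the oscillation of $U$ over a group is at most $A'\sqrt\theta$ with probability at least $3/4$.

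Let $F$ be the event that groups 1 and 3 obey this oscillation bound, that $\Lambda^{(1)},\Lambda^{(3)}\ge\mu$, and that the increment of $U$ over group 2 is less than $-2A'\sqrt\theta$. By independence,
\[\PP(F)\ge(1/4)^2\cdot0.1\cdot\Phi(-2A').\]
On $F$, all values of $U$ in group 3 lie below all values in group 1, so only one of these groups can be used. Hence
\[\Lambda_{3m}\le\Lambda^{(1)}+\Lambda^{(2)}+\Lambda^{(3)}-\mu\,{\bf 1}_F,\qquad\text{and}\qquad\lambda_{3m}\le(3-c)\lambda_m.\]
Since $\lambda_1=1$ and $\lambda_m$ is nondecreasing, $\lambda_m\le3m^{1-\alpha}$ for an absolute $\alpha\in(0,1)$.

Put $\eta=\alpha/8$ and $m=\lceil K^{1+\eta}\rceil$. Each of the following statements fails with negligible probability.
\begin{itemize}
\item $\sigma_m>K^2$. Indeed, each cycle $r\ge1$ lasts longer than $K^2$ with probability at least $c/K$.
\item $\Lambda_m\le\lceil K^\eta\rceil\lceil2\lambda_m\rceil$. This follows from Markov's inequality and the tail bound of Lemma~\ref{sub}.
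\item Each of the cycles $0,\dots,m$ visits the strip in at most $K^\eta$ slots. Indeed, after a visit at a stopping time $t$, the process $V$ has a zero in $[t+1,t+2]$ with probability at least $c$, and then the cycle has ended by time $t+2$. So the number of slots has an exponential tail.
\end{itemize}
When all three hold, the number of times in (c) is at most $(\Lambda_m+1)K^\eta\le CK^{1-\alpha+3\eta}$. For large $K$ this is less than $K^{1-\beta}$ with $\beta=\alpha/2$. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{T2}:}
A chain is also a chain for the first two coordinates, so we may take $d=2$. Put $\eps=\beta/24$. Fix an absolute integer $K$ such that $K^{\beta/8}\ge18$ and the probability in Lemma~\ref{strips} is less than $K^{-3/\eps}$. First let $n=K^{2N}$.

\medskip
{\it (i) Regular levels.}
The {\it windows of level $j$} are the time intervals $[iK^{2j},(i+1)K^{2j})$. Fix a time $t\in[0,n)$ and a level $1\le j\le N$. Removing the level-$(j-1)$ window of $t$ from its level-$j$ window leaves two intervals, possibly empty. On the closure of each, interpolate the walk linearly, and divide time by $K^{2j-2}$ and space by $K^{j-1}$. Windows of level $j-1$ then become slots. Call the level $j$ {\it regular at $t$} if neither of the two resulting paths is irregular.

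Irregularity is invariant under translations and persists when a path is extended. By compactness, the irregular paths on $[0,K^2]$ form a closed set in the uniform topology. Donsker's theorem therefore gives $j_0$ such that each level $j>j_0$ fails to be regular at $t$ with probability at most $2K^{-3/\eps}$.

For fixed $t$, different levels involve disjoint sets of steps and are independent. So at least $\eps N$ of the levels $j>j_0$ fail with probability at most
\[2^N\left(2K^{-3/\eps}\right)^{\eps N}\le4^NK^{-3N}.\]
There are $K^{2N}$ values of $t$, and $K>4$. Thus, with high probability, at every $t$ all but at most $2\eps N$ levels are regular.

Two further properties hold with high probability. First, $\max_{t<n}|X_t|\le\sqrt n\log n$, by Doob's inequality. Second, no disc of radius 1 is visited more than $B'\log^2n$ times, where $B'$ depends on the walk. Indeed, by \eqref{esseen} and the Markov property, the number of $s\in[t,n)$ with $|X_s-X_t|\le2$ has an exponential tail on the scale $\log n$, and one takes a union bound over $t$. The rest of the proof is deterministic, given these properties.

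\medskip
{\it (ii) Straight levels.}
Take any chain in $[0,n)$. In the coordinates $u=x_1+x_2$, $v=x_1-x_2$, its values lie on the graph $v=f(u)$ of a 1-Lipschitz function $f:\mathbb{R}\to\mathbb{R}$. The {\it segments of level $j$} are the intervals $[iK^j,(i+1)K^j)$ of the $u$-axis. The graph over such a segment lies in a disc of radius $K^j$.

The {\it slope} of a segment is the slope of the chord of $f$ over it. A segment of level $j\ge1$ is {\it straight} if the slopes of its $K$ subsegments of level $j-1$ all differ from its own slope by at most $1/K$. In that case $f$ is within $K^{j-1}$ of the chord at the subdivision points, and within $2K^{j-1}$ everywhere on the segment. The graph over a straight segment thus lies in a strip of half-width $2K^{j-1}$.

Choose $u$ uniformly in a segment of level $N$. The slopes of the nested segments that contain $u$ form a martingale with values in $[-1,1]$. At a segment that is not straight, its next increment has conditional variance at least $K^{-3}$. Starting from any segment, the expected number of non-straight segments met is therefore at most $K^3$. By Markov's inequality applied repeatedly, at least $2iK^3$ of them are met with probability at most $2^{-i}$.

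Discard the points of the chain that lie over non-straight segments at $N/2$ or more levels. The chain meets $O(\log n)$ segments of level $N$, and it has at most $B'\log^2n$ points over each segment of level 0. So the number of discarded points is
\begin{equation}
\label{discard}
O\left(K^N\,2^{-N/(4K^3)}\log^3n\right).
\end{equation}

{\it (iii) Counting the other points.}
Sort the remaining points into at most $2^N$ classes, according to the set $\mathcal S$ of levels at which their segment is straight. Fix a nonempty class $\mathcal A$; it has $|\mathcal S|>N/2$. For $t\in\mathcal A$, let $b_j(t)$ be the number of windows of level $j-1$ that meet $\mathcal A$ and lie in the level-$j$ window of $t$. Descend from level $N$, choosing uniformly at each step among the subwindows that meet $\mathcal A$. This shows that $\sum_{t\in\mathcal A}\prod_jb_j(t)^{-1}=1$, and hence
\[|\mathcal A|\le\max_{t\in\mathcal A}\prod_{j=1}^Nb_j(t).\]

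Always $b_j(t)\le K^2$. Suppose that the level $j$ is regular at $t$. Since (a) fails, the $u$-range of each of the two paths in (i) meets at most $4K^{1+\eps}$ segments of level $j-1$ and at most $4K^\eps$ segments of level $j$. Since (b) fails,
\[b_j(t)\le1+2\cdot4K^{1+\eps}K^\eps\le9K^{1+2\eps}.\]
If in addition $j\in\mathcal S$, all points of $\mathcal A$ lie over straight segments of level $j$. Since (c) fails,
\[b_j(t)\le1+2\cdot4K^\eps K^{1-\beta}\le9K^{1+2\eps-\beta}.\]
At most $2\eps N$ levels are not regular, and each costs an extra factor of at most $K^2$. Therefore
\[|\mathcal A|\le9^NK^{N(1+6\eps-\beta/2)}=9^NK^{N(1-\beta/4)}.\]
All classes together contain at most $18^NK^{N(1-\beta/4)}\le K^{N(1-\beta/8)}$ points.

Adding \eqref{discard} and recalling that $K^N=\sqrt n$, we obtain $L_n\le n^{1/2-2\delta}$ with high probability along $n=K^{2N}$, for an absolute $\delta>0$. Monotonicity of $L_n$ and Lemma~\ref{sub} give both claims for general $n$. \qed

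\section{Discussion}
\label{discussion}

This work shows that the exponent of the longest increasing subsequence of a standard walk is bounded away from $1/2$ in every dimension $d\ge2$ (Theorem~\ref{T2}), and that its reciprocal is $d-2\log_2d+O(1)$ in high dimensions (Theorem~\ref{T1}). The second result settles the question of Angel, Balka and Peres \cite{ABP17} about the decay of the exponent with $d$.

The gap tree explains why the two bounds meet. The lower bound uses principal branching only. In the upper bound, splits into three or more parts at comparable scales are exponentially rare in $d$, and unbalanced splits into two parts contribute the convergent series $\sum_k(k+1)2^{-k}$. Side branching can thus change the Horton ratio by at most a constant factor. In \cite{ZK12} each order costs the factor 4, the reciprocal of the probability of a local maximum. The corresponding factor here is of order $2^d/d^2$.

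We do not determine the exponent in any fixed dimension $d\ge2$, which was also asked in \cite{ABP17}. Our $\delta$ is very small, because the straightening step loses a power of $K$, and the planar exponent is not located more precisely than between $1/3$ and $1/2-\delta$. It is also open whether the bounded error in Theorem~\ref{T1} has a limit as $d\to\infty$.

\end{document}
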